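\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz,hyperref}

\def\F{\operatorname{Conf}}
\def\DF{\operatorname{DConf}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\begin{document}

\title{An adaptive discrete gradient field for hard squares and the number of holes needed in a sliding puzzle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Place $n$ labelled unit squares in a $p\times q$ rectangle, leaving $m=pq-n$ holes. We construct an algorithmic gradient field on the discretized model of the resulting configuration space. With it we find how many holes are needed for this space to have, through degree $k$, the homology of the configuration space of $n$ points in the plane. On boards that are large in terms of $k$, the inclusion of the first space in the second is $(k+1)$-connected as soon as $m>\binom{k+2}{2}$. For odd $k$, it is not injective on $H_k$ when $m=\binom{k+2}{2}-1$. The number of holes needed is thus $k^2/2+O(k)$, and for odd $k$ it is determined to within one hole.
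\end{abstract}

\section{Introduction and main results}

For positive integers $n$, $p$ and $q$, the configuration space of $n$ hard unit squares on a $p\times q$ board is, in terms of the centers of the squares,
\[
C(n;p,q)=\bigl\{(z_1,\ldots,z_n)\in([1,p]\times[1,q])^n\colon \|z_i-z_j\|_\infty\geq1\text{ for }i\neq j\bigr\}.
\]
We call $m=pq-n$ the number of \emph{holes}, and we write
\[
\iota\colon C(n;p,q)\hookrightarrow\F(\mathbb R^2,n)
\]
for the inclusion in the ordered configuration space of points in the plane. Alpert, Bauer, Kahle, MacPherson and Spendlove~\cite{ABKMS} showed that $C(n;p,q)$ deformation retracts onto Abrams' discretized configuration space~\cite{Abrams} of a grid of squares.

A basic problem about these spaces is to locate the \emph{homological gas regime}, that is, the range in which the squares have the same homology as points~\cite{ABKMS,AKM,GKW}. Degree zero is the subject of the 15 puzzle: one hole leaves a parity invariant, and a second hole destroys it. Degree one has been studied through square-section braid groups~\cite{AGK,PWZ}. For a general degree $k$, Alpert, Kahle and MacPherson~\cite{AKM} conjectured that $(k+1)(k+2)$ holes suffice once $p,q\geq k+2$. The closest earlier theorem is due to Gonz\'alez, Kahle and Wawrykow~\cite{GKW}. They show that $H_k$ is unchanged on boards that are almost completely filled, with a number of holes that grows with the board.

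We determine the leading term of the threshold on large boards. It is half of the conjectured bound. The quadratic growth in $k$ cannot be avoided, however large the board is.

\begin{theorem}\label{main}
Let $k\geq0$ and $p,q\geq10^5(k+1)^4$.
\begin{enumerate}[(I)]
\item If $m\geq\binom{k+2}2+1$, then $\iota$ is $(k+1)$-connected. In particular it induces isomorphisms on $H_i$ for $i\leq k$.
\item If $k$ is odd and $\binom{k+1}2+1\leq m\leq\binom{k+2}2-1$, then $\iota$ is $k$-connected, but its kernel on $H_k$ contains an element of infinite order.
\end{enumerate}
\end{theorem}

Item (I) asks for $2,4,7,11,16,\ldots$ holes, and item (II) gives the exact connectivity of $\iota$ in its range. Let $\mu(k)$ be the least integer such that, on all sufficiently large boards, $\iota$ is a homology isomorphism through degree $k$ whenever $m\geq\mu(k)$. Since $\mu$ is nondecreasing, we get:

\begin{corollary}\label{threshold}
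For every $k$, $\binom{k+1}2\leq\mu(k)\leq\binom{k+2}2+1$. For odd $k$, $\mu(k)$ is either $\binom{k+2}2$ or $\binom{k+2}2+1$.
\end{corollary}

\begin{remark}
We do not decide between the two values for odd $k$, and a gap of order $k$ remains for even $k$. We also prove nothing about small boards, which the conjecture in~\cite{AKM} includes. No effort has been made to optimize the bound on $p$ and $q$.
\end{remark}

The method comes from the work of E.~J.~Gonz\'alez and J.~Gonz\'alez~\cite{GG} on skeleta of simplexes. They build a gradient field on a discretized configuration space by greedily inserting vertices in the coordinates of a cell, and then classify the cells for which every insertion fails. Their order of insertion is fixed in advance. Here we let it depend on the part of the cell inspected so far, so that it can be steered around the holes.

We apply this to the cells created when one site is added to the board. For a finite set $R\subset\mathbb Z^2$, let $X(R)$ be the discretized model for $n$ squares on $R$ (see Section~\ref{review}), and put $[p]=\{1,\ldots,p\}$.

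\begin{theorem}\label{field}
Let $s\geq1$ and $F=11s(11s+1)$. Let $R=([p]\times[q])\cup J$ with $J\subseteq\{p+1\}\times[q]$, let $c=(p+1,y_c)\in J$, and put $h=|R|-n$. Assume one of the following:
\begin{enumerate}[(a)]
\item $p,q\geq F$ and $h>F$.
\item $p,q\geq3F^2$ and $\binom{s+1}2+1<h\leq F$; moreover the sites of $J$ are at distance at least $2F$ from each other, and $9F\leq y_c\leq q-9F$.
\end{enumerate}
Then the cells of $X(R)$ outside $X(R\setminus\{c\})$ carry a gradient field with no critical cell of dimension at most $s$.
\end{theorem}

Two further ideas are borrowed. Building gradient fields from decision trees is due to Forman~\cite{Forman2}; see also Jonsson~\cite{Jonsson}. The anchors of Section~\ref{construction} are an adaptive form of the apexes of~\cite{ABKMS}.

The paper is organized as follows. Section~\ref{construction} sets up the algorithm and proves Theorem~\ref{field}(a). Section~\ref{classification} completes the algorithm, classifies its critical cells, and proves Theorems~\ref{field}(b) and~\ref{main}(I). Section~\ref{flow} proves Theorem~\ref{main}(II), using a wall of squares that traps the holes in a corner of the board.

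\section{Review of discrete Morse theory}\label{review}

Let $Y$ be a subcomplex of a finite regular CW complex $Z$. A \emph{discrete field} on the cells outside $Y$ is a family of disjoint pairs $\alpha\nearrow\beta$ of such cells, with $\alpha$ a codimension-one face of $\beta$. The unpaired cells outside $Y$ are \emph{critical}. The field is \emph{gradient} if there is no closed path
\[
\alpha_0\nearrow\beta_0\searrow\alpha_1\nearrow\cdots\searrow\alpha_r=\alpha_0,
\]
where each $\alpha_{i+1}$ is a codimension-one face of $\beta_i$ other than $\alpha_i$.

\begin{theorem}[{\cite{Forman1}, \cite[Chapter 11]{Kozlov}}]\label{forman}
Given such a gradient field, $Z$ is built from $Y$ by a sequence of elementary expansions, one for each pair, and cell attachments, one for each critical cell. In particular, if no critical cell has dimension at most $s$, then the pair $(Z,Y)$ is $s$-connected.
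\end{theorem}

Elements of $\mathbb Z^2$ are called \emph{sites}. Two sites are \emph{adjacent} if they are at Euclidean distance one. For $R\subset\mathbb Z^2$, let $K(R)$ be the full subcomplex of the standard square grid with vertex set $R$. A \emph{piece} is the vertex set of a cell of $K(R)$, that is, a block of size $1\times1$, $1\times2$, $2\times1$ or $2\times2$. We put
\[
X(R)=\DF(K(R),n),
\]
the subcomplex of $K(R)^n$ whose cells are the $n$-tuples of pairwise disjoint pieces. Faces are obtained by shrinking pieces.

\begin{theorem}[{\cite{ABKMS}}]\label{model}
The subspace $X([p]\times[q])$ is a deformation retract of $C(n;p,q)$.
\end{theorem}

Let $X_\infty$ and $C_\infty$ be the unions of these spaces over all $p$ and $q$. The inclusions
\begin{equation}\label{limit}
X_\infty\hookrightarrow C_\infty\hookrightarrow\F(\mathbb R^2,n)
\end{equation}
are weak equivalences. For the first one this follows from Theorem~\ref{model}. For the second, any compact family of point configurations can be moved into $C_\infty$ by a translation in the direction $(1,1)$ followed by a dilation, and both deformations preserve $C_\infty$.

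\section{The gradient field}\label{construction}

Fix $s$, $F$, $R$, $c$ and $h$ as in Theorem~\ref{field}. Let $\mathcal T$ be the set of cells of $X(R)$ in which some piece covers $c$.

The algorithm asks questions about an unknown cell of $\mathcal T$, and each question may depend on the earlier answers. The \emph{state} is the set of cells consistent with the answers so far. Empty states are ignored. There are two kinds of question.

\begin{itemize}
\item To \emph{explore} a new site $x$ is to ask whether $x$ is covered by a piece containing no previously explored site. If so, $x$ is an \emph{anchor}. If not, $x$ is a \emph{vacancy}.
\item A \emph{move} $a\to y$ consists of an anchor $a$ and an adjacent site $y$ that was not explored before $a$ and is not known to be an anchor. To \emph{ask about} the move is to ask whether it is \emph{present}, that is, whether the piece containing $a$ also contains $y$. If it is present and $y$ is unexplored, we explore $y$ at once.
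\end{itemize}

We always begin by exploring $c$, which is an anchor. A piece that meets the explored sites contains exactly one anchor, namely its first explored site. So a vacancy may be covered, but only by a piece anchored earlier. When all sites have been explored there are $n$ anchors and $h$ vacancies.

For a move $u=(a\to y)$ absent from a cell $\alpha$, let $\alpha+u$ be obtained by replacing the piece at $a$ with the smallest block containing it and $y$. This is the insertion of a vertex in one coordinate, as in~\cite{GG}. Each branch of the algorithm ends in one of two ways.

\begin{itemize}
\item We \emph{match along} a move $u$ that has not been asked about and whose target is a vacancy. This means setting $\alpha\nearrow\alpha+u$ for all $\alpha$ in the state from which $u$ is absent. We do this only when every such $\alpha+u$ is a cell of the state. Removing $u$ from a cell changes no answer, so the whole state is then paired.
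\item We declare all cells of the state critical.
\end{itemize}

As soon as more than $s$ moves have been found present, we end the branch in the second way. Its cells have dimension greater than $s$.

\subsection{Acyclicity}

Order the final states lexicographically by their answers, with ``no'' before ``yes''.

\begin{lemma}\label{acyclic}
If $\alpha,\beta\in\mathcal T$ and $\alpha$ is a face of $\beta$, then the final state of $\alpha$ equals or precedes that of $\beta$. Any algorithm of the above form produces a gradient field.
\end{lemma}

\begin{proof}
Suppose that $\alpha$ and $\beta$ lie in the same state and that the next answer is ``yes'' for $\alpha$. We claim that it is ``yes'' for $\beta$. This is clear for a question about a move. Suppose instead that $x$ is being explored, and that the $i$-th piece of $\alpha$ contains $x$ and no previously explored site. If the $i$-th piece of $\beta$ contained a previously explored site, it would contain an anchor. That anchor is covered in $\alpha$ too, and by disjointness only the $i$-th piece can cover it. This contradiction proves the first assertion.

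A closed path must therefore stay in one final state, which is matched along some move $u$. A codimension-one face of $\alpha+u$ in this state keeps all the anchors, so it is either $\alpha$ or a cell in which $u$ is present. In the second case it is not paired upwards, and the path stops.
\end{proof}

Two perpendicular moves from the same anchor span a $2\times2$ block. We call its remaining site their \emph{fourth site}. The next statement only spells out that the pieces are disjoint blocks anchored at their first explored sites.

\begin{lemma}\label{conflicts}
Suppose that all sites have been explored. A cell with the given anchors is determined by the labelling of the anchors and by its set of present moves. Its dimension is the size of that set. A set of moves occurs in such a cell if and only if it contains none of the following \emph{conflicts}:
\begin{enumerate}[(1)]
\item two moves with the same target;
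\item two opposite moves with the same source;
\item two perpendicular moves from an anchor $a$ whose fourth site is not a vacancy explored after $a$;
\item two perpendicular moves from one anchor, together with a move into their fourth site or another pair with the same fourth site.
\end{enumerate}
\end{lemma}

\subsection{Algorithmic construction: the trail}\label{trail}

Start with $a=c$. While $a=(x,y)$ has $x>1$, explore $\ell=(x-1,y)$. If $\ell$ is an anchor, replace $a$ by $\ell$. Otherwise ask about the vertical moves from $a$.

\begin{itemize}
\item If none is present, match along $a\to\ell$.
\item If $a\to d$ is present, with $d=(x,y\pm1)$, explore $d'=(x-1,y\pm1)$. If $d'$ is a vacancy, match along $a\to\ell$. If $d'$ is an anchor, then the piece at $a$ is $\{a,d\}$. In that case we say that the trail \emph{jogs}, and we replace $a$ by $d'$.
\end{itemize}

Both matchings are legitimate: $a$ is the only anchor in the columns up to $x$, so no other piece can cover $\ell$ or $d'$. A branch that continues has one anchor in each column, at most $s$ jogs, and at most $2s$ vacancies.

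\begin{proof}[Proof of Theorem~\ref{field}(a)]
After the trail, keep exploring sites adjacent to anchors for as long as there are any. Then explore the remaining sites.

Since $p\geq(s+1)(11s+1)$, the trail contains $11s+1$ consecutive anchors of one row of $[p]\times[q]$. Let $A$ be the connected component of the set of anchors that contains them, and let $N$ be the set of vacancies adjacent to $A$.

Suppose that $|N|\leq11s$. Some column through those consecutive anchors misses $N$, so it lies in $A$. Hence every row of $R$ that misses $N$ lies in $A$. There is such a row, so every column $x\leq p$ that misses $N$ lies in $A$. All vacancies are then confined to $11s$ rows and $11s+1$ columns, which contradicts $h>F$.

So more than $9s$ sites of $N$ were explored after the trail, and each of them is the target of a move. Choose $s+1$ of them that are congruent modulo $3\mathbb Z^2$. The $3\times3$ squares centered at these sites are disjoint.

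For each chosen site $y$ in turn, pick a move $u$ into $y$, and ask about all other moves with source in its square. If none is present, match along $u$. This is legitimate, because no other piece covers $y$, and the source of $u$ is not the source of a jog, so $u$ has not been asked about. A branch that is never matched has $s+1$ present moves.
\end{proof}

\subsection{Algorithmic construction: the sweeps}\label{sweeps}

From here to the end of the proof of Theorem~\ref{field}, assume hypothesis (b). The sites of $J\setminus\{c\}$ are called \emph{teeth}. As $c$ has no vertical neighbor, the trail does not jog at $c$.

\medskip\noindent\textbf{The cut.}
After the trail, ask about the downward moves from its anchors in the columns $x\leq p/2$, and about the upward moves in the other columns. At most $2s$ vacancies have now been found. So there are intervals
\[
I^+\subseteq[1,p/2],\qquad I^-\subseteq(p/2,p]
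\]
of $8F+2$ columns each in which no vacancy has been found. Take the leftmost ones. Then ask about all remaining vertical moves from the trail, except the upward ones in $I^+$ and the downward ones in $I^-$.

Let $D$ be the set of sites explored so far. By construction:

\begin{enumerate}[(D1)]
\item In each column $x\leq p$, the set $D$ consists of one anchor, at most one vacancy directly above it, and at most one directly below it.
\item The horizontal neighbors in $R$ of an anchor of $D$ lie in $D$.
\item Each present move accounts for one vacancy of $D$ or, if it is a jog, for two vacancies that touch diagonally. At most one of these lies directly above an anchor of $D$, and at most one directly below.
\end{enumerate}

Thus $D$ cuts the board into an upper and a lower part, and no site of one part is adjacent to a site of the other. We describe how the upper part is explored. The lower part is explored afterwards in the mirror-image way, using $I^-$, and all statements about it are to be read in mirror image. The teeth are explored last.

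\medskip\noindent\textbf{Lines.}
Write $I^+=[x_1,x_2]$. The upper part is divided into \emph{lines}, which are explored in three successive \emph{sweeps}:

\begin{itemize}
\item the \emph{band rows}, which are the rows of the region $x_1<x<x_2$, from bottom to top;
\item the columns $x_2,x_2+1,\ldots,p$;
\item the columns $x_1,x_1-1,\ldots,1$.
\end{itemize}

Columns $x_1$ and $x_2$ are the \emph{border columns}. Every line has at least $8F$ sites. By (D1) and (D2), the lower ends of consecutive columns differ in height by at most one.

The \emph{parent} of a site is its neighbor in the direction opposite to its sweep. The parent of a tooth is its left neighbor. Parents of the first band row are anchors of $D$, and parents of a border column are ends of band rows. Any other parent lies in the preceding line, unless it lies in $D$. In that last case we call the site an \emph{orphan}. By (D2), an orphan is the lower end of its column, and its parent is a vacancy directly above an anchor of $D$. In particular, the column that follows a border column has no orphan.

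\medskip\noindent\textbf{Seeds.}
A border column is explored from bottom to top. We regard the anchor of $D$ beneath it as its \emph{seed}.

In any other line, the seed is the first site that is at distance at least $F+3$ from both ends and whose parent is the middle one of five consecutive parents that are anchors. Such a site exists, because there are at most $F$ vacancies and $8F-2(F+3)\geq5(F+1)$.

We explore the seed first. If it is a vacancy, we match along the move from its parent. This is legitimate, since the parent has no other move that can be present, and any other piece anchored earlier and covering the seed would contain the parent. If the seed is an anchor, we explore from it to one end of the line, and then from it to the other end.

\section{Classification of cells}\label{classification}

Consider a state in which the exploration is complete, so that all seeds are anchors. Apart from the upward moves in $I^+$ and the downward moves in $I^-$, every move from $D$ is already known to be present or absent. The present ones cover only sites of $D$. We disregard these settled moves from now on.

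Each vacancy outside $D$ is then the target of at most two moves:

\begin{itemize}
\item its \emph{cross move}, from its parent, if the parent is an anchor (the vacancy is then called \emph{fresh});
\item its \emph{entry}, from its neighbor on the side of the seed, if that neighbor is an anchor.
\end{itemize}

A \emph{run} is a maximal sequence of consecutive vacancies in a line. It has exactly one entry, which goes into its first vacancy. A cross move into a border column is also called an \emph{outward} move. For a site $b$ of a line, $b'$ denotes the next site in the direction of the sweep.

\begin{lemma}\label{local}
The minimal conflicts among these moves are the following.
\begin{enumerate}[(a)]
\item The cross move and the entry into one vacancy conflict.
\item Two entries from a seed conflict.
\item An entry $a\to b$ and a cross move $a\to t$ conflict if $b'$ is not a vacancy of the next line. If $b'$ is such a vacancy, they conflict only together with the entry into $b'$, when that entry exists.
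\item At an end of a band row, the upward and outward moves conflict if and only if their fourth site is an anchor.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{conflicts}. The perpendicular pairs with a common source are those in (c) and (d). In both cases the parent of the fourth site is the target of one of the two moves. So the fourth site has no cross move, and two pairs with the same fourth site already share a target. In (d) the site beneath the fourth site is a vacancy, so the fourth site has no entry either.
\end{proof}

\begin{example}
Suppose that the only vacancies form one run in the middle of a band row. If the run has length one, its two moves conflict. We can match along the cross move where the entry is absent, and only cells of dimension one remain. If the run is longer, the cross move into its second vacancy has no conflict, and the whole state can be matched. The counting below extends this observation: a run typically costs one dimension in each line, and can widen by only one site for that cost.
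\end{example}

We now finish the algorithm. The lines are processed in the order in which they were explored, each in two passes. The teeth receive only a first pass, at the end.

\medskip\noindent\textbf{First pass.} Take in turn each fresh vacancy $t$ whose cross move $u=(a\to t)$ has not been asked about.

\begin{enumerate}
\item If $t$ is an end of a band row and $u$ conflicts with the outward move from $a$, ask about that move. If it is present, go to the next vacancy.
\item If $u$ forms a two-move conflict with a present entry from $a$, go to the next vacancy.
\item Otherwise only one move can still obstruct $u$. It is the entry into $t$ or, if an entry $a\to b$ is present, the entry into $b'$. (These cannot both exist, since $t$ and $b'$ would lie in one run.) If that move exists, ask about it. If it is present, go to the next vacancy. If it is absent or does not exist, match along $u$.
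\end{enumerate}

\noindent\textbf{Second pass.} Take in turn each run whose entry $v=(a\to b)$ has not been asked about.

\begin{enumerate}
\item If the cross move into $b$ is present, call the run \emph{inherited} and go to the next run.
\item Otherwise, if $v$ lies in a conflict of type (c) with the cross move from $a$, ask about the other one or two moves of that conflict. If they are all present, call that cross move an \emph{advance} and go to the next run.
\item In all other cases, match along $v$.
\end{enumerate}

A state that survives all the passes is declared critical.

We check that the matchings are legitimate. Whenever we go on without matching, the move under consideration is blocked by present moves. So once a line has been processed, every move into it is known to be present or absent. With Lemma~\ref{local}, this justifies the first pass.

For the second pass, the cross move into $b$, if it exists, is known to be absent, so two conflicts remain to be excluded.

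First, consider type (b). Outside the border columns, a vacancy next to the seed in its line is fresh, and its parent has no other move. So its entry is found present in the first pass. Thus a seed with two entries does not survive that pass.

Second, $v$ could be the third move of a conflict of type (c) whose other two moves start in the preceding line. These two are already known, and they are not both present. Indeed, a cross move from an anchor with an entry is asked about only in order to block that entry.

Call a run \emph{paid} if its entry is present or is blocked by an advance from the same source. In a surviving state every run is paid or inherited.

\begin{proposition}\label{types}
In a surviving state, each fresh vacancy $t$ of a line, with parent $a$, is of one of the following types.
\begin{enumerate}[(i)]
\item It is \emph{pinched}. Outside the border columns, this means that $a$ has an entry $a\to b$, that $b'$ is not a vacancy of the line of $t$, and that one of $a\to b$ and $a\to t$ is present. In a border column, it means that the site $b$ above $a$ is a vacancy and the site above $t$ is an anchor.
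\item It is the first fresh vacancy of a run whose entry is present.
\item It is an end of a band row, and the outward move from $a$ is present.
\end{enumerate}
\end{proposition}

\begin{proof}
The three steps of the first pass give types (iii), (i) and (ii), respectively. For the last of these, note that $b'$ is not fresh.

Suppose instead that the cross move into $t$ was asked about earlier. If it is an outward move, or an advance in a two-move conflict, then $t$ is pinched. If it is an advance in a three-move conflict, then the run of $t$ begins with $b',t$ and has a present entry. So $t$ is of type (ii).
\end{proof}

\begin{lemma}\label{inherited}
An inherited run in a border column is a single vacancy. Any other inherited run contains no orphan and no end of a band row, and all its fresh vacancies are pinched.
\end{lemma}

\begin{proof}
Let $t$ be the first vacancy of the run. In a border column, the outward move into $t$ was asked about only because the site above $t$ is an anchor. This gives the first assertion.

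Elsewhere the move $a\to t$ is an advance that blocks an entry $a\to b$. The entry of the run is absent, so the advance comes from a two-move conflict, and $b'$ is not a vacancy of the line. If the run is entered from the side opposite to $b'$, it equals $\{t\}$, and $t$ is neither an orphan nor an end of a band row.

If the run is entered from $b'$, the two lines are explored in opposite directions at this place. If the preceding line is a border column, the line of $t$ is a column without orphans. Otherwise $t$ lies between the positions of the two seeds, so it is at distance more than $F$ from both ends of its line. As the run has at most $F$ sites, it contains neither end.

Finally, types (ii) and (iii) cannot occur in the run, so its fresh vacancies are pinched.
\end{proof}

\subsection{Counting the holes of a critical cell}

Fix a surviving state, and call the moves found present its \emph{events}. Each cell of the state has dimension at least the number of events. A \emph{cluster} is a maximal set of vacancies connected by horizontal, vertical or diagonal steps. An event belongs to the cluster of its target.

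\begin{proposition}\label{count}
A cluster with $e$ events has $e\geq1$, and it contains at most $\binom{e+1}2+1$ vacancies.
\end{proposition}

\begin{proof}
We count only vacancies and events of the cluster. Every association made below links vacancies that touch or lie in one run, so it stays inside the cluster.

Number the events $1,\ldots,e$ as follows. Those found while constructing $D$ come first. Then take the lines in order. For each line $L$, list the outward moves found in its first pass, then its $E_L$ present entries, then the $A_L$ advances from it. Let $r_L$ be the number of events listed up to that point, and let $V_L$ be the number of vacancies of $L$.

\medskip\noindent\textbf{Step 1: the width of a line.} We claim that
\begin{equation}\label{width}
V_L\leq r_L-A_L.
\end{equation}
Send each vacancy of $L$ that is neither fresh nor an orphan to its parent. Send each pinched vacancy to the vacancy $b$ of Proposition~\ref{types}(i). This map is injective: $b$ is not the parent of a vacancy of $L$, and $b$ determines $a$. At most $E_L$ vacancies of $L$ are of type (ii).

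Hence the number of vacancies in a band row exceeds that in the preceding row by at most $E_L$ plus the number of outward moves found in its first pass. The count starts from zero, so (\ref{width}) holds in the band.

For a border column, $V_L$ is at most $E_L$ plus the number of vacant ends of band rows on that side. By Lemma~\ref{inherited} each such end lies in a paid run, so its row has an event of its own.

In each later column the number of vacancies grows by at most $E_L$ plus the number of vacant orphans. By (D3), the number of vacant orphans in a whole sweep is at most the number of events found while constructing $D$. These contributions are bounded by disjoint sets of events, all listed before the advances from $L$. This proves (\ref{width}).

\medskip\noindent\textbf{Step 2: the charge of a line.} Charge to $L$ the vacancies of its paid runs, and those of the runs in the next line that are inherited through its advances. We claim that this charge is at most the sum of the numbers given to the entries and advances of $L$. These numbers are $r_L,r_L-1,\ldots$

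\begin{itemize}
\item Suppose that $A_L=0$. If $E_L=0$, nothing is charged. Otherwise the charge is at most $V_L\leq r_L$.

\item Suppose that $A_L\geq1$ and $A_L+E_L\geq2$. By Lemma~\ref{inherited}, the injection of Step 1 is defined on all the inherited vacancies in question. So the charge is at most $2V_L\leq2(r_L-1)$, which is less than $r_L+(r_L-1)$.

\item Suppose that $A_L=1$ and $E_L=0$. Let $a\to t$ be the advance. The only paid run lies on one side of $a$. An inherited run, if there is one, starts at $t$ and can extend only to the other side. Its vacancies other than $t$ are not pinched, as that would require another event of $L$. So by Lemma~\ref{inherited} their parents are vacancies of $L$, and these lie outside the paid run. The charge is therefore at most $V_L+1\leq r_L$.
\end{itemize}

\noindent\textbf{Step 3: the total.} Charge each inherited run of a border column to its outward move. This is one vacancy. Charge the vacancies of $D$ as in (D3), so that a jog receives two and any other event found while constructing $D$ receives one.

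All vacancies other than teeth have now been charged. Their number is at most $1+2+\cdots+e$, with one more allowed if the first event is a jog.

A cluster has at most $F$ sites. The teeth are at distance at least $2F$ from each other and from the row of $c$, while $D$ stays within $s+1$ rows of $c$. So a cluster contains at most one tooth, and if it contains one then it does not meet $D$ and has no jog. This gives the stated bound.

Lastly, a cluster cannot consist of a tooth alone, since the first pass would have matched along its cross move. So some vacancy has been charged, and $e\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{field}(b)]
The field is gradient by Lemma~\ref{acyclic}. The function $g(e)=\binom{e+1}2+1$ is increasing, and
\[
g(e+e')-g(e)-g(e')=ee'-1\geq0\qquad\text{for }e,e'\geq1.
\]
Summing Proposition~\ref{count} over the clusters, a surviving state with at most $s$ events would have $h\leq g(s)$. This contradicts the hypothesis.
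\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(I)]
Take $s=k+1$. Then $F\leq132s^2$, so $p,q\geq3F^2$. Add to the board, one at a time, the sites
\[
(p+1,\,9F+2Fi),\qquad 1\leq i\leq F.
\]
At the $i$-th step $h=m+i>\binom{s+1}2+1$, so one of the two cases of Theorem~\ref{field} applies.

From then on $h>F$ at every step, and case (a) applies. We use it to complete column $p+1$, and then to add rows and columns alternately, site by site. For rows we exchange the two coordinates.

By Theorem~\ref{forman} each of these inclusions is $s$-connected. Hence so is $X([p]\times[q])\hookrightarrow X_\infty$. The result follows from Theorem~\ref{model} and~(\ref{limit}).
\end{proof}

\section{Gradient flow}\label{flow}

We now prove Theorem~\ref{main}(II). Put $w=k+1$, which is even, and let
\[
B=[p]\times[q],\qquad c=(p+1,\lfloor q/2\rfloor),\qquad R=B\cup\{c\}.
\]
The hypothesis on $m$ says that
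\[
h=m+1=\binom{w+1}2-j\qquad\text{for some }0\leq j\leq w-2.
\]
In particular $h>\binom{k+1}2+1$, and Theorem~\ref{field}(b) applies with $s=k$. We use the field constructed in its proof, which has no critical cell of dimension less than $w$.

The triangle $T=\{(x,y)\in B\colon x+y\leq w+1\}$ has $\binom{w+1}2$ sites. Consider the blocks
\[
P_i=\{2i-1,2i\}\times\{w-2i+1,w-2i+2\},\qquad1\leq i\leq w/2.
\]
Each has three sites in $T$, and together they cover the sites with $x+y=w+1$. Let $\Pi$ be the part of $T$ outside the blocks; see Figure~\ref{wall}. Every site of the quadrant adjacent to $\Pi$ lies in $\Pi$ or in a block.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.6]
\fill[gray!20] (0,0) rectangle (6,5);
\fill[white] (0,0) rectangle (2,2);
\draw[gray] (0,0) grid (6,5);
\filldraw[fill=gray!60,thick] (0,2) rectangle (2,4);
\filldraw[fill=gray!60,thick] (2,0) rectangle (4,2);
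\draw[very thick] (0,5)--(0,0)--(6,0);
\node at (1,3) {$P_1$};
\node at (3,1) {$P_2$};
\node[fill=white] at (1,1) {$\Pi$};
\end{tikzpicture}
\caption{The wall for $w=4$ and $j=0$. Each lightly shaded site is a piece.}
\label{wall}
\end{figure}

Orient each cube of $X_\infty$ by the order of the coordinates. Define a $w$-cochain $\omega$ on $X_\infty$ as follows. It has value $1$ on a cell if the $i$-th piece is $P_i$ for $1\leq i\leq w/2$, all other pieces are single sites, and exactly $j$ of these lie in $\Pi$. It has value $0$ on every other cell.

\begin{lemma}\label{cocycle}
The cochain $\omega$ is a cocycle. It vanishes on all chains of $X(B)$ and on all cycles of $X(R)$.
\end{lemma}

\begin{proof}
A block cannot be enlarged. So a $(w+1)$-cell with a face in the support of $\omega$ consists of the blocks, one piece with two sites, and single sites. The two sites of that piece are both in $\Pi$ or both outside it. Hence exactly two faces lie in the support, and they have opposite signs. Thus $\omega$ is a cocycle.

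For a cell in the support, the blocks and $\Pi$ together have $|T|-j=m+1$ more sites than pieces. So the cell does not fit on $B$.

Finally, the inclusion $X(R)\hookrightarrow C_\infty$ is homotopic to its translate by $(w+2,w+2)$. The translate is a cellular map into $X_\infty$ that avoids the support. By~(\ref{limit}), $\omega$ vanishes on the cycles of $X(R)$.
\end{proof}

\begin{proposition}\label{cycle}
There is a $w$-chain $\zeta$ of $X(R)$ whose boundary lies in $X(B)$ and which satisfies $\omega(\zeta)=\pm1$.
\end{proposition}

\begin{proof}
Consider the cells of $X(R)$ in the support of $\omega$. In each of them, every site outside $\Pi$ and the blocks is a piece. So the trail runs straight across the board.

Since $I^-$ lies in the right half of the board, the corner is explored by columns from right to left. Near the bottom row, each of these columns is explored downwards. Hence $P_i$ is anchored at its upper right site. The answers to the questions of Section~\ref{construction} then depend only on which $j$ sites of $\Pi$ are covered.

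Let $\Sigma$ be the state at the end of the exploration when these sites are $(1,1),\ldots,(1,j)$. They are the last $j$ sites of $\Pi$ to be explored. So every cell of the support lies either in $\Sigma$ or in a later final state.

Let $Y$ be the union of $X(B)$ and all final states that precede those in $\Sigma$. By Lemma~\ref{acyclic}, both $Y$ and $Y\cup\Sigma$ are subcomplexes, and $\omega$ vanishes on $Y$. The field restricts to $Y$, so $H_{w-1}(Y,X(B))=0$ by Theorem~\ref{forman}. Therefore the map
\begin{equation}\label{lift}
H_w(Y\cup\Sigma,X(B))\longrightarrow H_w(Y\cup\Sigma,Y)
\end{equation}
is onto.

The vacancies of $\Sigma$ are the sites of $T$ other than $(1,1),\ldots,(1,j)$. Each of the $w$ vacancies with $x+y=w+1$ is the target of two moves, and there are no other moves. The fourth site of a perpendicular pair has $x+y=w$. It is a vacancy because $j\leq w-2$, and no move goes into it. So the only conflicts are the $w$ pairs of moves with a common target.

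For each labelling of the anchors, the chain complex of $(Y\cup\Sigma,Y)$ thus has a summand that is, up to signs and a shift of degree by one, the augmented chain complex of a join of $w$ copies of $S^0$. This summand has a $w$-cycle in which each of its $2^w$ top cells has coefficient $\pm1$.

Choose a labelling that gives label $i$ to the anchor of $P_i$. Exactly one of these top cells lies in the support of $\omega$. A lift of the cycle through~(\ref{lift}) is represented by the required chain $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(II)]
The map $\iota$ is $k$-connected by item (I), applied with $k-1$ in place of $k$.

The chain $\partial\zeta$ is a $k$-cycle of $X(B)$ that bounds in $X(R)$. So its class lies in the kernel of $\iota_*$. Suppose that $N\partial\zeta=\partial\xi$ for an integer $N\neq0$ and a chain $\xi$ of $X(B)$. Then $N\zeta-\xi$ is a cycle of $X(R)$ on which $\omega$ takes the value $\pm N$. This contradicts Lemma~\ref{cocycle}. Hence the class of $\partial\zeta$ has infinite order.
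\end{proof}

\end{document}
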